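\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dk}{d_{\mathrm{Kol}}}
\newcommand{\pkl}{p_n^{\mathrm{KL}}}
\newcommand{\pg}{p_n^{\mathrm{G}}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Uniformly Accurate Power Curve Approximation\\ for Exact Posterior Analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fast methods for Bayesian power analysis replace simulated data with a map from a hypercube to posterior probabilities. We construct a map from the unit square that approximates the sampling distribution of exact posterior probabilities. We prove a Berry--Esseen bound that is uniform in the critical value and the interval hypothesis, provided that the Kullback--Leibler projections onto the endpoints are regular. A second map needs no condition on these projections. Its error is $O(n^{-1/2})$ in exponential families and $n^{-1/2+o(1)}$ in general smooth models, and both rates are sharp. In contrast, existing maps based on normal posteriors generally converge in the Kolmogorov metric only for endpoints within $o(n^{-1/4})$ of the design value. As the critical value tends to one, their sample size recommendations can be wrong by a constant factor, whereas those from our first map are wrong by a bounded number of observations.
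\end{abstract}

\section{Introduction}

\subsection{Interval Hypothesis Tests}

A two-group study compares characteristics $\theta_1$ and $\theta_2$ through a scalar $\theta$, such as their difference or ratio. The data $\boldsymbol{Y}^{(n)}$ consist of $n$ independent pairs $W_i=(y_{i1},y_{i2})$ with density $f(w;\be)$. The parameter $\be$ has dimension $q=2d$ when each group has $d$ parameters. Our results do not use the two-group structure, so any $q\ge1$ is allowed.

Superiority, noninferiority and equivalence are all hypotheses of the form $H_1:\theta\in(\delta_L,\delta_U)$, where one endpoint may be infinite. A Bayesian test concludes $H_1$ when
\[
\Pi_n=Pr(H_1\mid\boldsymbol{Y}^{(n)})
\]
is at least a critical value $\gamma$. A test based on the Bayes factor of $H_1$ against its complement has the same form.

When the data are generated at a design value $\be_0$, the power of the test is $\PP(\Pi_n\ge\gamma)$. The predictive approach averages this probability over a design prior for $\be_0$. If a random variable $p_n$ is simulated in place of $\Pi_n$, the largest resulting error in power is the Kolmogorov distance
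\[
\dk(\Pi_n,p_n)=\sup_{0<\gamma<1}\left|\PP(\Pi_n\ge\gamma)-\PP(p_n\ge\gamma)\right|.
\]

\subsection{Approximate Power Analysis}\label{sec:prior}

Direct simulation of power requires many posteriors at each sample size \citep{wang}. \citet{hs23} avoided this cost with three maps from $[0,1]^{2d}$ to normal approximations of the posterior. Their Theorem 1 states that the probability of $\theta<\delta$ computed from data with a normal approximation, and the output of their first map, agree in distribution as $n\to\infty$. It gives no rate and does not concern the exact posterior. For a fixed $\delta$ other than the design value $\theta_0$, both distributions collapse to a point mass at 0 or 1, so their agreement does not bound $\dk$. \citet{hs24} later quoted the theorem as convergence in total variation to the sampling distribution of the exact posterior probability.

\citet{gentile} simulated quadratic log-likelihoods and showed that the resulting power has the correct limit in an example with local alternatives. \citet{pawel} derived power formulas for Bayes factors from normally distributed estimates. \citet{clarke} expanded expected posterior functionals to obtain sample sizes.

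Our first map builds on a different line of work. Posterior tail probabilities are well approximated through the signed root of the likelihood ratio statistic \citep{bickel,diciccio}, with small relative error for half-spaces \citep{dudley}. Under a fixed alternative, the log-likelihood ratio is asymptotically normal with a Kullback--Leibler (KL) mean \citep{vuong}, and \citet{self} used such means in frequentist power calculations. Berry--Esseen bounds are also known for individual nonlinear statistics \citep{chen,pinelis}. These results suggest our map for a single one-sided hypothesis. To our knowledge, they do not provide a bound for exact posterior probabilities that holds simultaneously for local and fixed endpoints, for intervals of every length, and for every critical value.

\subsection{Contributions}

Section \ref{sec:ex} presents a Poisson example in which normal posteriors give the wrong sample size. In Section \ref{sec:samp}, we define two maps and bound their errors uniformly. The first has dimension two for every model. The second also handles multiple or degenerate KL projections. We then show that our rates are sharp and determine when the earlier maps are valid. Section \ref{sec:curve} gives guarantees for entire power curves and for sample size recommendations. Section \ref{sec:disc} discusses limitations, and the appendices contain the proofs.

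\section{Motivating Example with Poisson Rates}\label{sec:ex}

Suppose that the two groups yield Poisson counts with design rates 0.3 and 0.1, and that the rates have gamma priors. Let $\theta$ be the log rate ratio and consider $H_1:\theta>0$. Here $\theta_0=\log3$, and the asymptotic variance of the estimate is $\sigma_0^2/n$ with $\sigma_0^2=1/0.3+1/0.1$. A normal posterior for $\theta$ gives a probability $p_n$ with
\[
\Phi^{-1}(p_n)=\sqrt n\,\theta_0/\sigma_0+O_P(1),\qquad \theta_0/\sigma_0\approx0.3009.
\]

The exact posterior behaves differently. The point of the null hypothesis that is closest to the design value in KL divergence has both rates equal to 0.2. Its divergence is $K^*=0.3\log1.5+0.1\log0.5$. Theorem \ref{thm1} below gives
\[
\Phi^{-1}(\Pi_n)=\sqrt{2nK^*}+O_P(1),\qquad \sqrt{2K^*}\approx0.3235.
\]
Both probabilities tend to one, but $\dk(\Pi_n,p_n)\to1$. As $\gamma\to1$, the normal posterior recommends about 15.6\% more observations than are needed.

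\section{The Sampling Distribution of Exact Posterior Probabilities}\label{sec:samp}

\subsection{Conditions on the Model and Prior}

We parameterize the model so that $\theta$ is the first coordinate of $\be=(\theta,\bl)$, which ranges over a connected open set $\Omega\subset\R^q$. We write $\Theta$ for the range of $\theta$. We assume the following throughout.
\begin{itemize}
\item[(C1)] The densities are positive on a common support, the model is identifiable, and the Fisher information $\mathcal I(\be)$ is positive definite. The function $\log f(w;\cdot)$ has $s=q+7$ continuous derivatives. For each compact $B\subset\Omega$, the third moment of $\max_{|\alpha|\le s}\sup_{\be\in B}|\partial^\alpha\log f(W;\be)|$ under $\be_0$ is bounded over $\be_0\in B$.
\item[(C2)] The analysis prior $p(\be)$ is proper, positive and twice continuously differentiable. The marginal prior density of $\theta$ is bounded on compact subsets of $\Theta$.
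\item[(C3)] There is an event $\mathcal A$ of positive probability, determined by a fixed number $k$ of observations, such that $\PP_{\be}(\mathcal A)\to0$ as $\be$ leaves the compact subsets of $\Omega$.
\end{itemize}
We call the model \emph{smooth} if (C1) holds for derivatives and moments of all orders. The bound on the marginal density in (C2) is needed only for intervals shorter than $e^{-n}$.

Condition (C3) controls the likelihood far from $\be_0$. For Bernoulli or Poisson data, let $\mathcal A$ be the event that each group begins with the observations 0 and 1. For normal, gamma or Weibull data, require that the first two observations of each group lie in $[1,2]$ and $[3,4]$, respectively. All five models are smooth. In the gamma and Weibull examples of \citet{hs23}, the ratio of tail probabilities can replace a scale parameter as a coordinate.

For a design value $\be_0$, define the KL divergence and the centered log-likelihood ratio by
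\[
K(\be)=\E\log\frac{f(W;\be_0)}{f(W;\be)},\qquad X(\be)=\log\frac{f(W;\be)}{f(W;\be_0)}+K(\be).
\]
Let $X_i$ be the function $X$ for observation $W_i$, and put $G_n=n^{-1/2}\sum_{i=1}^nX_i$. The posterior density is then proportional to
\begin{equation}\label{eq:post}
p(\be)\exp\{-nK(\be)+\sqrt n\,G_n(\be)\}.
\end{equation}
We write $\sigma_0^2$ for the first diagonal entry of $\mathcal I(\be_0)^{-1}$.

\subsection{Mapping Posterior Probabilities to the Unit Square}

An open interval in $\Theta$ that contains $\theta_0$ is \emph{regular} if each of its points $\delta\ne\theta_0$ has two properties.
\begin{enumerate}
\item[(i)] The minimum of $K$ over $\{\theta\ge\delta\}$ if $\delta>\theta_0$, or over $\{\theta\le\delta\}$ if $\delta<\theta_0$, is attained at a unique point $\be_\delta$, whose first coordinate is $\delta$.
\item[(ii)] At $\be_\delta$, the matrix $\partial^2_{\bl}K$ is positive definite and $\partial_\theta K\ne0$.
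\end{enumerate}
We call $\be_\delta$ the KL projection and set $\be_{\theta_0}=\be_0$. Some neighbourhood of $\theta_0$ is always regular (Appendix \ref{app:prelim}). All of $\Theta$ is regular if $\Omega$ is convex and $K$ has a positive definite Hessian everywhere. This covers differences of Bernoulli probabilities and linear contrasts of natural parameters in full exponential families.

On a regular interval, define
\[
K^*(\delta)=K(\be_\delta),\qquad \rho(\delta)=\sign(\delta-\theta_0)\sqrt{2K^*(\delta)},\qquad \xi_\delta=-\frac{X(\be_\delta)}{\rho(\delta)}.
\]
We define $\xi_{\theta_0}$ by continuity. Up to sign it is the standardized efficient score, so it has variance one. For infinite endpoints, put $\rho(\pm\infty)=\pm\infty$ and $\xi_{\pm\infty}=0$. The subscripts $L$ and $U$ denote evaluation at $\delta_L$ and $\delta_U$.

\begin{algorithm}
\caption{Mapping Posterior Probabilities to $[0,1]^2$ with KL Projections}\label{alg1}
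\begin{algorithmic}[1]
\Procedure{MapKL}{$f(w;\be)$, $\be_0$, $(\delta_L,\delta_U)$, $n$, $\boldsymbol u$}
\State Compute $\rho_L$, $\rho_U$ and the covariance matrix $\Sigma$ of $(\xi_L,\xi_U)$.
\State $(z_L,z_U)^T\leftarrow\Sigma^{1/2}(\Phi^{-1}(u_1),\Phi^{-1}(u_2))^T$.
\State \Return $\pkl(\boldsymbol u)=\Phi(\sqrt n\,\rho_U+z_U)-\Phi(\sqrt n\,\rho_L+z_L)$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

Line 2 of Algorithm \ref{alg1} depends on neither $n$ nor $\boldsymbol u$, so two optimizations suffice for an entire power curve. We write $\pkl$ for the output when $\boldsymbol u$ is uniform on $[0,1]^2$. A negative output counts as failing to reach $\gamma$.

\subsection{Mapping Posteriors with Gaussian Likelihoods}

Regularity can fail in familiar models. Consider the difference of two normal means with unknown variances whose design values are one. Let $h=(\delta-\theta_0)/2$, and shift the two means by $t+h$ and $t-h$. After minimization over the variances, the divergence is
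\[
\tfrac12\log\{(t^2+1-h^2)^2+4h^2\}.
\]
The projection is degenerate when $|h|=1$, and there are two projections when $|h|>1$.

Algorithm \ref{alg2} avoids projections. It replaces $G_n$ in (\ref{eq:post}) with its Gaussian limit on a large compact set $B\subset\Omega$, and it retains both $K$ and the prior.

\begin{algorithm}
\caption{Mapping Posteriors with a Gaussian Likelihood Process}\label{alg2}
\begin{algorithmic}[1]
\Procedure{MapGauss}{$f(w;\be)$, $p(\be)$, $\be_0$, $(\delta_L,\delta_U)$, $n$, $B$}
\State Generate a centered Gaussian process $G$ with the covariance of $X$.
\State Normalize $p(\be)\exp\{-nK(\be)+\sqrt n\,G(\be)\}$ to a density on $B$.
\State \Return the probability $\pg$ of $H_1$ under this density.
\EndProcedure
\end{algorithmic}
\end{algorithm}

In an exponential family with natural parameter $\boldsymbol C(\be)$ and sufficient statistic $\boldsymbol T$, we have $G(\be)=\{\boldsymbol C(\be)-\boldsymbol C(\be_0)\}^T\boldsymbol V$ with $\boldsymbol V\sim\mathcal N(0,\Cov\boldsymbol T)$. For a full two-group family, Line 2 therefore needs one point of $[0,1]^{2d}$.

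\subsection{Uniform Accuracy of the Power Estimates}

For a compact interval $J\subset\Theta$, let $\mathcal H(J)$ be the set of interval hypotheses with endpoints in $J\cup\{\pm\infty\}$, at least one of them finite. Our first bound involves the Lyapunov ratio
\[
L=\sup\{\E|V|^3: V=a\xi_L+b\xi_U,\ a,b\in\R,\ \E V^2=1\},
\]
which is finite and at least one.

\begin{theorem}\label{thm1}
Let $\mathcal D\subset\Omega$ be compact. Let $J$ be a compact subinterval of an interval that is regular for every $\be_0\in\mathcal D$. There is a constant $C$ such that
\[
\dk(\Pi_n,\pkl)\le\frac{CL}{\sqrt n}
\]
for all $n\ge1$, $\be_0\in\mathcal D$ and $H_1\in\mathcal H(J)$. Moreover, for every $\alpha\in(0,1)$, the probability that the equal-tailed $1-\alpha$ credible interval lies in $(\delta_L,\delta_U)$ is within $CL/\sqrt n$ of
\[
\PP\{\Phi(\sqrt n\,\rho_L+z_L)<\alpha/2,\ \Phi(\sqrt n\,\rho_U+z_U)>1-\alpha/2\}.
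\]
\end{theorem}

The endpoints and $\gamma$ may depend on $n$ in any way. The design value need not satisfy $H_1$, so the theorem also covers type I error rates. The factor $L$ is bounded in standard settings.

\begin{proposition}\label{prop1}
In Theorem \ref{thm1}, $L$ is bounded over $\be_0\in\mathcal D$ and one-sided $H_1\in\mathcal H(J)$. In an exponential family, full or curved, it is bounded over $\be_0\in\mathcal D$ and all $H_1\in\mathcal H(J)$. For fixed $\be_0$, it is bounded over $\mathcal H(J)$ whenever $\be\mapsto\log f(W;\be)$ is real analytic as a map into $L^4(\PP_{\be_0})$, as it is for the Weibull model.
\end{proposition}

Both results are proved in Appendix \ref{app:thm1}. The usual Bernstein--von Mises rate would not suffice for this proof, even for local endpoints. In an equivalence test, the limiting distribution function of $\Pi_n$ has a square-root singularity at the top of its support. An error of $n^{-1/2}$ in $\Pi_n$ can therefore change power by $n^{-1/4}$. We instead control the posterior log odds and absorb every error into a small shift of the interval.

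Our second theorem, proved in Appendix \ref{app:thm2}, places no condition on the projections.

\begin{theorem}\label{thm2}
Let $\mathcal D\subset\Omega$ be compact, let $J\subset\Theta$ be any compact interval, and let $B$ be a sufficiently large compact set. The following bounds hold for all $n\ge1$, $\be_0\in\mathcal D$ and $H_1\in\mathcal H(J)$.
\begin{enumerate}
\item[(a)] In an exponential family, full or curved, $\dk(\Pi_n,\pg)\le Cn^{-1/2}$.
\item[(b)] In a smooth model, $\dk(\Pi_n,\pg)\le C_\kappa n^{-1/2+\kappa}$ for every $\kappa>0$. If $J$ is as in Theorem \ref{thm1}, this bound also holds for $\pkl$.
\end{enumerate}
\end{theorem}

Integrating over $\be_0$ gives the corresponding result for the predictive approach.

\begin{corollary}\label{cor1}
The bounds in Theorems \ref{thm1} and \ref{thm2} hold when $\be_0$ is drawn from any design prior supported on $\mathcal D$, with $L$ replaced by its mean under that prior.
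\end{corollary}

\subsection{Sharpness and the Range of Normal Approximations}

We call a random normal posterior $\mathcal N(\bar\theta_n,\tau_n)$ a \emph{Wald map} if
\[
\sqrt n(\bar\theta_n-\theta_0)/\sigma_0\xrightarrow{d}\mathcal N(0,1)\quad\text{and}\quad n\tau_n=\sigma_0^2+O_P(n^{-1/2}).
\]
We write $p_n^{\mathrm W}$ for the probability that it assigns to $H_1$. The first map of \citet{hs23} is a Wald map by the delta method. So are their other two, when the mode near the simulated estimate is used, because the prior moves that mode by $O_P(1/n)$.

\begin{theorem}\label{thm3}
\leavevmode
\begin{enumerate}
\item[(a)] Consider two Bernoulli groups with equal design values and independent, identical priors, and let $H_1:\theta_1-\theta_2>0$. There is $c>0$ such that $\dk(\Pi_n,p_n)\ge cn^{-1/2}$ for every $p_n$ with a continuous distribution.
\item[(b)] Let $a_n\to\infty$ with $a_n=n^{o(1)}$. There are a smooth model, prior and design value satisfying (C1)--(C3), for which $\Theta=\R$ is regular, with the following property. For infinitely many $n$, some $H_1\in\mathcal H([-2,2])$ makes both $\dk(\Pi_n,\pkl)$ and $\dk(\Pi_n,\pg)$ at least $ca_nn^{-1/2}$.
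\item[(c)] Fix $\be_0$ and a Wald map. Let $H_1$ be one-sided with endpoint $\delta_n\in J$, where $J$ is as in Theorem \ref{thm1}, and put
\[
e_n=\sqrt n\,|\rho(\delta_n)-(\delta_n-\theta_0)/\sigma_0|.
\]
If $e_n\to\infty$, then $\dk(\Pi_n,p_n^{\mathrm W})\to1$. If $\delta_n\to\theta_0$, then
\[
\dk(\Pi_n,p_n^{\mathrm W})=2\Phi(e_n/2)-1+o(1).
\]
In that case, provided $\rho''(\theta_0)\ne0$, the distance tends to zero if and only if $\delta_n-\theta_0=o(n^{-1/4})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:thm3}. Part (a) shows that no continuous approximation can have a uniform rate better than $n^{-1/2}$. Part (b) shows that smoothness alone does not give our maps that rate: the factor $L$ in Theorem \ref{thm1} cannot be removed, and $n^\kappa$ in Theorem \ref{thm2} cannot be replaced by any fixed subpolynomial factor.

Part (c) supports the use of Wald maps for local alternatives. It also shows that they do not converge to the exact sampling distribution in total variation at a fixed regular endpoint with $\rho(\delta)\ne(\delta-\theta_0)/\sigma_0$, since that distance dominates $\dk$.

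\section{Power Curves and Sample Size Recommendations}\label{sec:curve}

\citet{hs23} approximate the power curve by finding, for each point of the hypercube, a sample size at which the posterior probability equals $\gamma$. They obtain monotonicity in $n$ only for large $n$, and they note that the resulting curve is not guaranteed to be globally consistent. Their root-finding idea applies exactly to Algorithm \ref{alg1}.

Suppose that $\theta_0\in(\delta_L,\delta_U)$. Then $\rho_L<0<\rho_U$, so $\pkl(\boldsymbol u)$ increases strictly to one over all real $n>0$. Hence $N(\boldsymbol u)=\inf\{n>0:\pkl(\boldsymbol u)\ge\gamma\}$ has distribution function
\[
Q(n)=\PP(\pkl\ge\gamma).
\]
Let $Q_m$ be its empirical version from $m$ independent uniform points. For a target power $\Gamma\in(0,1)$, let $\hat n=\inf\{n>0:Q(n)\ge\Gamma\}$. Let $n^*$ be the smallest integer from which the exact power remains at least $\Gamma$, and put $\rho_*=\min(-\rho_L,\rho_U)$.

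\begin{corollary}\label{cor2}
In the setting of Theorem \ref{thm1}, let $\theta_0\in(\delta_L,\delta_U)$ and fix $\Gamma$. There are constants $C$ and $C'$, independent of $\be_0$, $H_1$ and $\gamma$, such that
\begin{enumerate}
\item[(a)] $\E\sup_{n\ge n_0}|Q_m(n)-\PP(\Pi_n\ge\gamma)|\le C(m^{-1/2}+Ln_0^{-1/2})$ for all $m,n_0\ge1$;
\item[(b)] $|\hat n-n^*|\le CL/\rho_*$ whenever $\hat n\ge C'(L^2+L/\rho_*)$.
\end{enumerate}
\end{corollary}

We prove Corollary \ref{cor2} in Appendix \ref{app:cor}. For a fixed hypothesis, it shows that $\hat n-n^*$ stays bounded as $\gamma\to1$, although $n^*\to\infty$. For comparison, take a one-sided hypothesis with endpoint $\delta$. Then $n^*\sim\{\Phi^{-1}(\gamma)/\rho(\delta)\}^2$, while a Wald map has $\Phi^{-1}(p_n^{\mathrm W})=\sqrt n|\delta-\theta_0|/\sigma_0+O_P(1)$. The ratio of its recommendation to $n^*$ therefore tends to $2K^*(\delta)\sigma_0^2/(\delta-\theta_0)^2$. This ratio is about 1.156 in Section \ref{sec:ex}.

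\section{Discussion}\label{sec:disc}

We have approximated the sampling distribution of exact posterior probabilities at sharp rates, uniformly over critical values and interval hypotheses. Our conditions are stronger than those of \citet{hs23}: we use more derivatives and moments to obtain a rate, and global conditions to reach distant endpoints. The constants are not explicit, and we report no simulation study.

The prior affects Theorem \ref{thm1} only through its constant, so Algorithm \ref{alg2} may be preferable with informative priors at moderate $n$. For the same reason, the compact range $J$ cannot be dropped from Theorem \ref{thm1}. With $\mathcal N(\theta,1)$ data, $\theta_0=0$ and a standard normal prior, $\Phi^{-1}(Pr(\theta<\delta\mid\boldsymbol Y^{(n)}))$ has mean $\sqrt{n+1}\,\delta$ rather than $\sqrt n\,\delta$. We do not know whether Theorem \ref{thm2}(b) holds with $\kappa=0$ for all analytic models.

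\appendix
\numberwithin{equation}{section}

\section{Preliminaries}\label{app:prelim}

\subsection{Conventions}

Positive constants $c$ and $C$ may change between appearances. They do not depend on $n$, $H_1$ or $\gamma$. By increasing $C$, we may assume that $n$ is large. We enlarge $J$ so that $\theta_0$ is interior to it, and fix a compact interval $J'\subset\Theta$ with $J$ in its interior. When $J$ lies in a regular interval, we take $J'$ inside that interval.

By (C1), $K$ has $s$ continuous derivatives, vanishes only at $\be_0$, and has Hessian $\mathcal I(\be_0)$ there. The data processing inequality gives
\[
kK(\be)\ge\PP_{\be_0}(\mathcal A)\log\{1/\PP_{\be}(\mathcal A)\}-\log2,
\]
so $K$ has compact sublevel sets by (C3). For $\delta$ near $\theta_0$, the minimizers in (i) therefore lie in a ball on which $K$ has a positive definite Hessian. This proves that a neighbourhood of $\theta_0$ is regular.

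Given $B$, we multiply functions on $\Omega$ by a fixed smooth cutoff that equals one near $B$, and regard the products as periodic on a large cube. Let $\|\cdot\|$ be the $L^2$ Sobolev norm of order $s$ on that cube. It is a Hilbert norm that dominates the $C^6$ norm, and
\begin{equation}\label{eq:mom}
\E\|G_n\|^2=\E\|G\|^2=\E\|X\|^2\le C.
\end{equation}
Below, $g$ and $g'$ denote elements of this space that vanish at $\be_0$. For $S\subset\R$, put
\[
\nu_g(S)=\int_{B\cap\{\theta\in S\}}e^{-nK+\sqrt n\,g}\,p\,d\be,\qquad \Pi[g]=\frac{\nu_g(H_1)}{\nu_g(\R)}.
\]
Thus $\pg=\Pi[G]$.

We write the proofs for a fixed $\be_0$. The constants depend on $\be_0$ only through the moment bounds, $\PP_{\be_0}(\mathcal A)$, the function $K$ in the $C^6$ norm, and the covariances of $X$ and its gradient. The last three vary continuously with $\be_0$, by Scheff\'e's lemma and (C1). The strict inequalities used below persist under small changes in them. The constants are therefore locally uniform in $\be_0$, and hence uniform on $\mathcal D$.

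\subsection{Results from the Literature}

\begin{itemize}
\item[(F1)] \citep{bentkus} For i.i.d.\ centered vectors $V_i\in\R^j$ with identity covariance, the probabilities of any convex set under $n^{-1/2}\sum_iV_i$ and under $\mathcal N(0,I)$ differ by at most $Cj^{1/4}\E|V_1|^3/\sqrt n$. For a singular covariance, we apply this on the span of the support.
\item[(F2)] (\citealp{zaitsev}; see inequality (1.1) of \citealp{berthet}.) Let $x>0$. A sum of independent centered vectors in $\R^j$ with norms at most $b$ can be coupled with a centered Gaussian vector of the same covariance, so that their distance exceeds $x$ with probability at most $Cj^2\exp\{-cx/(j^2b)\}$. The constants are universal.
\item[(F3)] \citep{prekopa} Marginals of log-concave functions are log-concave. In particular, $\{(x_L,x_U):\Phi(x_U)-\Phi(x_L)\ge\gamma\}$ is convex for $\gamma>0$.
\item[(F4)] \citep{borell} If a set has standard Gaussian measure $\Phi(t)$, its $h$-neighbourhood has measure at least $\Phi(t+h)$.
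\item[(F5)] \citep{loj} Each point in the closure of a semianalytic set is the starting point of a real analytic arc that otherwise lies in the set.
\end{itemize}

\subsection{Restriction to a Compact Set}

The next lemma uses the testing argument of \citet{schwartz}.

\begin{lemma}\label{lem:loc}
If $B$ is sufficiently large, then for each $H_1\in\mathcal H(J)$ we have $|\logit\Pi_n-\logit\Pi[G_n]|\le Ce^{-n}$ with probability at least $1-C/\sqrt n$.
\end{lemma}

\begin{proof}
Choose a compact $B_0\subset\Omega$ whose sections at each $\theta\in J'$ have volume at least $c$, and put $b=\max_{B_0}K+3$. Let $a=\PP_{\be_0}(\mathcal A)$ and divide the sample into $j=\lfloor n/k\rfloor$ blocks. Let $\mathcal T$ be the event that $\mathcal A$ occurs in at least $aj/2$ blocks. Then
\[
\PP_{\be_0}(\mathcal T^c)\le e^{-cn},\qquad \PP_{\be}(\mathcal T)\le2^j\,\PP_{\be}(\mathcal A)^{aj/2}.
\]
By (C3), the last quantity is at most $e^{-(b+1)n}$ outside any sufficiently large $B\supset B_0$.

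Let $S$ be $H_1$ or its complement, and let $I$ be the integral of (\ref{eq:post}) over $\{\theta\in S\}\setminus B$. Fubini's theorem gives $\E(I\,\mathbb I_{\mathcal T})\le Pr(S)e^{-(b+1)n}$. Hence $I\le Pr(S)e^{-bn}$ except with exponentially small probability.

By (\ref{eq:mom}), $\|G_n\|\le n^{1/4}$ with probability at least $1-C/\sqrt n$. On that event, $\nu_{G_n}(S)\ge c|S\cap J'|e^{-(b-2)n}$, where $|\cdot|$ denotes length. Finally, $Pr(S)\le Ce^n|S\cap J'|$. This is immediate unless $S$ is an interval shorter than $e^{-n}$, and then it follows from (C2). Thus $I\le Ce^{-n}\nu_{G_n}(S)$ for both choices of $S$.
\end{proof}

\section{Proofs of Theorem 1 and Proposition 1}\label{app:thm1}

In this appendix, $J'$ lies in a regular interval and $B$ contains a neighbourhood of $\{\be_\delta:\delta\in J'\}$. Put $\zeta_g(\delta)=-g(\be_\delta)/\rho(\delta)$, extended continuously to $\theta_0$. Then $\xi_\delta=\zeta_X(\delta)$.

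\subsection{An Expansion of the Posterior Log Odds}

\begin{lemma}\label{lem:lap}
We have $\rho'\ge c$ on $J$ and $\|\zeta_g\|_{C^1(J)}\le C\|g\|$. If $\|g\|\le n^{1/4}$, there is a function $r$ with
\begin{equation}\label{eq:lin}
\|r-\sqrt n\,\rho-\zeta_g\|_{C^1(J)}\le C(1+\|g\|^2)/\sqrt n
\end{equation}
such that, with $r(\pm\infty)=\pm\infty$, every $H_1\in\mathcal H(J)$ satisfies
\begin{equation}\label{eq:odds}
\left|\logit\Pi[g]-\logit\{\Phi(r_U)-\Phi(r_L)\}\right|\le C\,\frac{1+\min(r_L^2,r_U^2)}{n}.
\end{equation}
\end{lemma}

\begin{proof}
We first construct the signed root. Put $m_t=-K+tg/\|g\|$ for small $t$, reading $0/0$ as $0$. The exponent in $\nu_g$ is $nm_t$ at $t=\|g\|/\sqrt n$.

Uniqueness of the projections and compactness of the sublevel sets of $K$ make $\delta\mapsto\be_\delta$ continuous. There is thus a tube of fixed radius around this curve in which $\partial_{\bl}^2K\succeq cI$, and outside which $K(\delta,\bl)\ge K^*(\delta)+c$ for $\delta\in J'$. Both properties persist for $-m_t$ on $B$. By the implicit function theorem, $m_t(\delta,\cdot)$ has a unique maximizer $\bl_t(\delta)$. This maximizer and the maximum $M_t(\delta)$ have five derivatives in $(t,\delta)$, bounded uniformly in $g$.

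We have $M_0=-K^*$, whose second derivative at $\theta_0$ is $-\sigma_0^{-2}$ and whose first derivative is nonzero elsewhere. Hence $M_t$ has a unique critical point $\hat\theta_t$. It is a nondegenerate maximum and has four bounded derivatives in $t$. Define
\begin{align*}
\rho_t(\delta)&=\sign(\delta-\hat\theta_t)\sqrt{2\{M_t(\hat\theta_t)-M_t(\delta)\}}\\
&=(\delta-\hat\theta_t)\left[-2\int_0^1(1-v)M_t''(\hat\theta_t+v(\delta-\hat\theta_t))\,dv\right]^{1/2}.
\end{align*}
The bracket is bounded away from zero, so $\rho_t(\delta)$ has three bounded derivatives in $(t,\delta)$. Also $\rho_0=\rho$ and $\rho_t'\ge c$. The envelope theorem shows that $\rho_t^2/2$ has $t$-derivative $-g(\be_\delta)/\|g\|$ at $t=0$. Therefore $\partial_t\rho_t|_{t=0}=\zeta_g/\|g\|$, which bounds $\zeta_g$. At $t=\|g\|/\sqrt n$, Taylor's theorem for $\rho_t$ and $\rho_t'$ gives
\begin{equation}\label{eq:tay}
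\|\sqrt n\,\rho_t-\sqrt n\,\rho-\zeta_g\|_{C^1(J')}\le C\|g\|^2/\sqrt n.
\end{equation}

We next integrate out $\bl$. Laplace's method shows that the density of $\nu_g$ on $J'$ is proportional to
\[
e^{-n\rho_t(\delta)^2/2}\,b(\delta)\{1+O(1/n)\},
\]
where $b(\delta)$ is the value of $p\det(-\partial_{\bl}^2m_t)^{-1/2}$ at $(\delta,\bl_t(\delta))$. The error is uniform by the properties of the tube and the derivative bounds on $m_t$ and $p$. As a function of $\rho_t$, the quantity $\log(b/\rho_t')$ has two bounded derivatives. It therefore equals $b_0+b_1\rho_t+O(\rho_t^2)$ with $|b_1|\le C$.

Set $r=\sqrt n\,\rho_t-b_1/\sqrt n$. Then (\ref{eq:lin}) follows from (\ref{eq:tay}). After completing the square, the density of $\nu_g$ in the variable $r$ is proportional to
\begin{equation}\label{eq:dens}
\phi(r)e^{R(r)},\qquad |R(r)|\le C(1+r^2)/n\le C',\qquad r\in r(J').
\end{equation}

Finally, let $S$ be $H_1$ or its complement, and let $I$ be $(r_L,r_U)$ or its complement accordingly. If $S$ contains points above $J'$, it contains all of $(\max J,\max J')$. By (i), the mass above $J'$ is at most $\exp\{-nK^*(\max J')+o(n)\}$. The mass of $(\max J,\max J')$ is at least $\exp\{-nK^*(\max J)-o(n)\}$. The part of $S$ above $J'$ thus has relative mass $O(e^{-cn})$. The same holds below $J'$, and for the Gaussian mass of $I\setminus r(J')$.

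Since $R$ is bounded, (\ref{eq:dens}) now gives
\[
\log\nu_g(S)=c_{n,g}+\log\PP(Z\in I)+O\!\left(\frac{1+\E(Z^2\mid Z\in I)}n\right),
\]
where $Z$ is standard normal and $c_{n,g}$ does not depend on $S$. For an interval or the complement of an interval, Mills' ratio gives $\E(Z^2\mid Z\in I)\le C\{1+\operatorname{dist}(0,I)^2\}$. This distance is at most $\min(|r_L|,|r_U|)$. Subtracting the two expansions proves (\ref{eq:odds}).
\end{proof}

Identifiability gives $\Var\xi_\delta>0$ for $\delta\ne\theta_0$. Lemma \ref{lem:lap} and compactness then give, for $\delta,\delta'\in J$,
\begin{equation}\label{eq:xi}
\Var\xi_\delta\ge c,\qquad \E|\xi_\delta|^3\le C,\qquad \E(\xi_\delta-\xi_{\delta'})^2\le C(\delta-\delta')^2.
\end{equation}

\subsection{The Boundary of the Decision Region}

For $\omega>0$, let $\Lambda(\mu,\omega)=\logit\{\Phi(\mu+\omega)-\Phi(\mu-\omega)\}$. This function is even in $\mu$ and decreasing in $|\mu|$.

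\begin{lemma}\label{lem:der}
For $\mu>0$, we have $\partial_\omega\Lambda=\coth(\mu\omega)|\partial_\mu\Lambda|$. If also $\mu\ge n^{-1/2}$ and $\mu,\omega\le C\sqrt n$, then
\[
|\partial_\mu\Lambda|\ge c\,\frac{1+(\mu-\omega)^2}{\sqrt n}\qquad\text{and}\qquad\omega\,\partial_\omega\Lambda\le C'\sqrt n\,|\partial_\mu\Lambda|.
\]
\end{lemma}

\begin{proof}
Let $P=\Phi(\mu+\omega)-\Phi(\mu-\omega)$ and $h=|\mu-\omega|$. Then
\[
-\partial_\mu P=\phi(h)(1-e^{-2\mu\omega}),\qquad \partial_\omega P=\phi(h)(1+e^{-2\mu\omega}).
\]
This proves the identity. The second inequality follows from $\coth x\le1+1/x$.

For the first, we claim that $P(1-P)\le C\phi(h)\min\{\omega,(1+h)^{-1}\}$. If $\mu\ge\omega$, use $P\le\min\{2\omega\phi(h),\Phi(-h)\}$. If $\mu<\omega\le1$, use $P\le\omega$ and $h\le1$. Otherwise, use $1-P\le2\Phi(-h)$. It follows that
\[
|\partial_\mu\Lambda|\ge c\min(1,\mu\omega)\max(1/\omega,1+h).
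\]
If $\mu\omega\ge1$, this is at least $c(1+h)$, which suffices because $h\le C\sqrt n$. If $\mu\omega<1$, it equals $c\mu\max\{1,\omega(1+h)\}$. That is at least $c/\sqrt n$ in all cases, at least $ch$ when $\mu\ge h$, and at least $ch^2/\sqrt n$ when $\omega\ge h$. Since $h\le\max(\mu,\omega)$, the proof is complete.
\end{proof}

For $z\in\R^2$, put $x_L=\sqrt n\,\rho_L+z_L$, $x_U=\sqrt n\,\rho_U+z_U$ and $P(z)=\Phi(x_U)-\Phi(x_L)$. Let $z(g)=(\zeta_g(\delta_L),\zeta_g(\delta_U))$, with coordinate zero for an infinite endpoint. Then $P(z(G))$ has the distribution of $\pkl$.

\begin{lemma}\label{lem:strip}
For each $n$, $\gamma$ and $H_1\in\mathcal H(J)$, there is an increasing family of sets $S_\varepsilon\subset\R^2$, $\varepsilon\ge n^{-1/2}$, each a union of two differences of convex sets, with the following properties.
\begin{enumerate}
\item[(a)] Suppose that a number $\Pi$ and functions $g,g'$ satisfy
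\begin{equation}\label{eq:hyp}
\frac{1+\|g\|^2}{\sqrt n}\le\varepsilon,\qquad\|g-g'\|\le\varepsilon,\qquad|\logit\Pi-\logit\Pi[g]|\le\frac1n.
\end{equation}
If $z(g')\notin S_\varepsilon$, then $\Pi\ge\gamma$ if and only if $P(z(g'))\ge\gamma$.
\item[(b)] $\PP\{v+\sigma z(G)\in S_\varepsilon\}\le C\varepsilon$ for all $v\in\R^2$ and $\sigma\in[1/2,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varepsilon$ above a small constant, take $S_\varepsilon=\R^2$. For smaller $\varepsilon$, (\ref{eq:hyp}) implies $\|g\|\le n^{1/4}$, so Lemma \ref{lem:lap} applies. With $z=z(g')$, the finite values among $r_L,r_U$ are within $C\varepsilon$ of $x_L,x_U$.

Let $\Delta=\delta_U-\delta_L$. When $\Delta$ is finite, let $(\mu,\omega)$ and $(\mu',\omega')$ be the centers and half-lengths of $(x_L,x_U)$ and $(r_L,r_U)$. Put $\omega_0=\sqrt n(\rho_U-\rho_L)/2$, which is of exact order $\sqrt n\Delta$. The $C^1$ bounds in Lemma \ref{lem:lap} give $|\omega-\omega_0|\le C\|g'\|\Delta$ and $|\omega'-\omega|\le C\varepsilon\Delta$. Hence
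\begin{equation}\label{eq:pert}
\omega_0/2\le\omega\le2\omega_0,\qquad|\mu'-\mu|\le C\varepsilon,\qquad|\log(\omega'/\omega)|\le C\varepsilon/\sqrt n.
\end{equation}
We distinguish two cases using a small constant $\Delta_0$ chosen below. The letter $A$ denotes a large constant.

\medskip\noindent\emph{Short intervals: $\Delta\le\Delta_0$.} Suppose that $|\mu|>2A\varepsilon$. By (\ref{eq:odds}) and the first inequality of Lemma \ref{lem:der}, $\logit\Pi$ lies between the values $\Lambda(|\mu'|\pm C/\sqrt n,\omega')$. By the second inequality, $\Lambda$ decreases along any path in that lemma's range on which $\mu$ increases at least $C'\sqrt n$ times as fast as $\log\omega$ changes. For large $A$, (\ref{eq:pert}) therefore gives
\begin{equation}\label{eq:sand}
\Lambda(|\mu|+A\varepsilon,\omega)\le\logit\Pi\le\Lambda(|\mu|-A\varepsilon,\omega).
\end{equation}
The value $\logit P(z)=\Lambda(\mu,\omega)$ lies between the same bounds.

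We use $(\mu,\omega)$ as affine coordinates for $z$. The set $\mathcal E=\{P\ge\gamma\}$ is convex by (F3). Let $\mathcal E^+$ contain the points for which the segment $[\mu-A\varepsilon,\mu+A\varepsilon]\times\{\omega\}$ meets $\mathcal E$, and let $\mathcal E^-$ contain those for which it lies in $\mathcal E$. Both sets are convex. By (\ref{eq:sand}), part (a) holds with
\[
S_\varepsilon=\{|\mu|\le2A\varepsilon\}\cup\left[(\mathcal E^+\cap\{\omega_0/2\le\omega\le2\omega_0\})\setminus\mathcal E^-\right].
\]

For part (b), let $z=v+\sigma z(G)$. By (\ref{eq:xi}), $\mu$ is normal with variance at least $c$ when $\Delta_0$ is small. Moreover, $\omega=\beta\mu+\omega^\perp$, where $\omega^\perp$ is independent of $\mu$ and $|\beta|\le C\Delta$. The first part of $S_\varepsilon$ thus has probability $O(\varepsilon)$.

For the second part, let $\psi(\omega)$ be the largest $\mu$ with $(\mu,\omega)\in\mathcal E$, or zero if there is none. This function is continuous, and $\psi'=\coth(\psi\omega)$ wherever $\psi>0$. Put $\tilde\psi=\max(\psi,A'/\sqrt n)$. On $[\omega_0/2,2\omega_0]$, the Lipschitz constant of $\tilde\psi$, multiplied by $|\beta|$, is at most
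\[
C\Delta\left(1+\frac{2\sqrt n}{A'\omega_0}\right)\le C\Delta_0+\frac C{A'}\le\frac12
\]
for small $\Delta_0$ and large $A'$. The second part of $S_\varepsilon$ lies in $\{||\mu|-\tilde\psi(\omega)|\le(A+A')\varepsilon\}$. Given $\omega^\perp$, the restriction on $\omega$ confines $\mu$ to an interval. On that interval, both functions $\mu\mapsto\mu\pm\tilde\psi(\beta\mu+\omega^\perp)$ have slope at least $1/2$. The relevant values of $\mu$ therefore have Lebesgue measure $O(\varepsilon)$, which proves (b).

\medskip\noindent\emph{Long intervals: $\Delta>\Delta_0$.} Here $\omega\ge c\sqrt n$, with $\omega=\infty$ for a one-sided hypothesis. Put $t=\min(-x_L,x_U)$. Then $t\le\omega$, $|t|=\min(|x_L|,|x_U|)\le C\sqrt n$, and $P(z)=\Phi(t)-\Phi(t-2\omega)$.

If $t\ge\omega/2$, then $\Phi(-t)\le1-P(z)\le2\Phi(-t)$ and $t\ge c\sqrt n$. If $t<\omega/2$, then $\Phi(t-2\omega)\le\Phi(-|t|-\omega)\le e^{-\omega^2/2}\Phi(-|t|)$. In both cases,
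\[
|\logit P(z)-\logit\Phi(t)|\le C(1+|t|)/\sqrt n.
\]
The same estimate holds with $(r_L,r_U)$ in place of $(x_L,x_U)$, and its right side then dominates the error in (\ref{eq:odds}). The derivative of $\logit\Phi(t)$ is at least $c(1+|t|)$. Consequently,
\begin{equation}\label{eq:long}
|\Phi^{-1}(\Pi)-t|\le A\varepsilon,\qquad|\Phi^{-1}(P(z))-t|\le A\varepsilon.
\end{equation}
Part (a) therefore holds with
\[
S_\varepsilon=\{|x_L+\Phi^{-1}(\gamma)|\le A\varepsilon\}\cup\{|x_U-\Phi^{-1}(\gamma)|\le A\varepsilon\},
\]
and part (b) follows from (\ref{eq:xi}).
\end{proof}

\subsection{Completion of the Proofs}

The width $\varepsilon$ needed in Lemma \ref{lem:strip} is random. Conditioning on half of the sample handles this without a logarithmic loss. Write $\varepsilon(g)=(1+\|g\|^2)/\sqrt n$.

\begin{lemma}\label{lem:split}
Let $V$ be a continuous linear map into a space of fixed finite dimension. Suppose that every linear function of $V(X)$ with variance one has third absolute moment at most $L$. Let $S_\varepsilon$, $\varepsilon\ge n^{-1/2}$, be an increasing family of unions of two differences of convex sets, with $\PP\{v+\sigma V(G)\in S_\varepsilon\}\le C\varepsilon$ for all $v$ and $\sigma\in[1/2,1]$. Then
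\[
\PP\{V(G_n)\in S_{\varepsilon(G_n)}\}\le CL/\sqrt n,\qquad\PP\{V(G)\in S_{\varepsilon(G)}\}\le C/\sqrt n.
\]
\end{lemma}

\begin{proof}
Write $G_n=G'+G''$, where $G'$ contains the first $\lfloor n/2\rfloor$ summands. Then $\varepsilon(G_n)\le4\max\{\varepsilon(G'),\varepsilon(G'')\}$. Conditionally on $G'$, apply (F1) to $V(G'')$ to obtain
\[
\PP\{V(G')+V(G'')\in S_{4\varepsilon(G')}\mid G'\}\le C\varepsilon(G')+CL/\sqrt n.
\]
The right side has expectation $O(L/\sqrt n)$ by (\ref{eq:mom}). Adding the bound with the halves exchanged proves the first claim. The second follows by using Gaussian summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemma \ref{lem:loc}, Lemma \ref{lem:strip} with $g=g'=G_n$, and Lemma \ref{lem:split} with $V=z$. The events $\{\Pi_n\ge\gamma\}$ and $\{P(z(G_n))\ge\gamma\}$ differ with probability $O(L/\sqrt n)$. The set $\{P\ge\gamma\}$ is convex, so (F1) replaces $z(G_n)$ by $z(G)$ at the same cost.

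The credible interval lies in $(\delta_L,\delta_U)$ exactly when both posterior tail probabilities are below $\alpha/2$. Apply the comparison of events to these one-sided hypotheses with $\gamma=\alpha/2$. Then apply (F1) to the resulting quadrant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
The one-sided case follows from (\ref{eq:xi}). In an exponential family, all log-likelihood ratios lie in one finite-dimensional space. Choose a basis for it modulo constants. The basis has bounded third moments and a covariance matrix that is nonsingular and continuous in $\be_0$. This bounds $L$ on $\mathcal D$.

In the analytic case, $K$ and $\delta\mapsto\be_\delta$ are analytic, and $\rho$ is analytic with a simple zero at $\theta_0$. Hence $V(v)=a\xi_{\delta_L}+b\xi_{\delta_U}$ is an analytic $L^4$-valued function of $v=(\delta_L,\delta_U,a,b)$. Restrict $v$ to the compact set $J^2\times\{a^2+b^2=1\}$, and let $N_j(v)=\E V(v)^j$ for $j=2,4$.

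Suppose that $N_4/N_2^2$ is unbounded. Then the closure of the semianalytic set $\{(v,\tau):0<N_2(v)^2<\tau N_4(v)\}$ contains a point with $\tau=0$. By (F5), the ratio tends to infinity along an analytic arc $v(t)$ as $t\downarrow0$. Along that arc, $V(v(t))=t^jV_j+O(t^{j+1})$ in $L^4$ for some $j$ and some $V_j\ne0$. The ratio therefore tends to the finite limit $\E V_j^4/(\E V_j^2)^2$, a contradiction. H\"older's inequality now bounds $L$.
\end{proof}

\section{Proof of Theorem 2}\label{app:thm2}

We begin with a coupling. As in \citet{berthet}, we apply (F2) to a finite-dimensional approximation.

\begin{lemma}\label{lem:coup}
In a smooth model, for each $\kappa>0$ one can couple $G_n$ and $G$ so that $\|G_n-G\|$, $\varepsilon(G_n)$ and $\varepsilon(G)$ are all at most $n^{-1/2+\kappa}$ with probability at least $1-C_\kappa/\sqrt n$.
\end{lemma}

\begin{proof}
The Marcinkiewicz--Zygmund inequality in Hilbert space bounds every moment of $\|G_n\|$ uniformly in $n$, and $\|G\|$ has all moments. Markov's inequality thus handles $\varepsilon(G_n)$ and $\varepsilon(G)$.

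Fix $\tau>0$, and let $T$ project onto the Fourier modes of order at most $n^\tau$. Its rank is $j\le Cn^{q\tau}$. Let $\tilde X$ be $TX\,\mathbb I\{\|X\|\le n^\tau\}$ minus its mean. Every Sobolev norm of $X$ has all moments, so $\E\|X-\tilde X\|^2\le C_\tau n^{-2}$. Let $\tilde G_n=n^{-1/2}\sum_i\tilde X_i$, and let $(G,\tilde G)$ be jointly Gaussian with the covariance of $(X,\tilde X)$. Then $\|G_n-\tilde G_n\|$ and $\|G-\tilde G\|$ exceed $n^{-1/2}$ with probability $O(1/n)$.

By (F2), we can couple $\tilde G_n$ and $\tilde G$ within $j^2n^{2\tau-1/2}$, except with probability $Cj^2\exp(-cn^\tau)$. Extend this coupling to the data and $G$ through their conditional distributions, and take $(2q+2)\tau<\kappa$.
\end{proof}

Choose compact intervals $J_1\subset J_0\subset J$ with $\theta_0$ in their interiors, such that $J_0$ lies in a regular interval and
\[
\max_{J_1}K^*<\inf\{K(\be):\theta\notin J_0\}.
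\]

\medskip\noindent\emph{Case 1: an endpoint lies in $J_1$.} If the other endpoint is outside $J_0$, replace it with the infinite endpoint on the same side. Suppose that $\|g\|\le n^{1/4}$. By the choice of $J_1$, the $\nu_g$-mass outside $J_0$ is at most $e^{-cn}$ times the mass on either side of the endpoint in $J_1$. The replacement therefore changes $\logit\Pi[g]$ by $O(e^{-cn})$. Together with Lemma \ref{lem:loc}, this lets us apply Lemma \ref{lem:strip} for the modified hypothesis in $\mathcal H(J_0)$, with $(\Pi,g)$ equal to $(\Pi_n,G_n)$ or $(\pg,G)$.

In an exponential family, Lemma \ref{lem:split}, (F1) and Proposition \ref{prop1} show that both $\PP(\Pi_n\ge\gamma)$ and $\PP(\pg\ge\gamma)$ are within $C/\sqrt n$ of $\PP\{P(z(G))\ge\gamma\}$.

In a smooth model, use Lemma \ref{lem:coup} and take $g'=G$ and $\varepsilon=n^{-1/2+\kappa}$ in Lemma \ref{lem:strip}. Both probabilities are then within $C_\kappa\varepsilon$ of $\PP\{P(z(G))\ge\gamma\}$. If $J$ itself lies in a regular interval, this argument applies directly to every $H_1\in\mathcal H(J)$ and proves the claim about $\pkl$.

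\medskip\noindent\emph{Case 2: neither endpoint lies in $J_1$.} One of $H_1$ and its complement is disjoint from $J_1$. Call it $S$, and put
\[
F(g)=n^{-1/2}\log\nu_g(S).
\]
This function is convex, and $|F(g)-F(g')|\le C\|g-g'\|$. On $B$, $K(\be)$ is of exact order $|\be-\be_0|^2$ and $|g(\be)|\le C\|g\|\,|\be-\be_0|$. Since $S^c\supset J_1$, comparison with Gaussian integrals gives
\[
\log\nu_g(S^c)=-\frac q2\log n+O(1+\|g\|^2).
\]
The log odds of $S$ are therefore $\sqrt nF(g)+(q/2)\log n+O(1+\|g\|^2)$.

It follows that there is a nonrandom threshold $t$ with the following property. Under (\ref{eq:hyp}), the sign of $F(g')-t$ determines whether $\Pi\ge\gamma$, unless $g'$ lies in
\[
S_\varepsilon=\{g':|F(g')-t|\le A\varepsilon\}.
\]
This set is a difference of convex sets. We claim that, for every function $v$ in our space, $\sigma\in[1/2,1]$ and $\varepsilon\ge n^{-1/2}$,
\begin{equation}\label{eq:anti}
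\PP(v+\sigma G\in S_\varepsilon)\le C\varepsilon.
\end{equation}

The covariance of $G$ is continuous, and its variance is positive away from $\be_0$. By compactness, we can partition $B\cap\{\theta\notin J_1\}$ into a fixed number $\ell$ of sets $B_j$ with the following property. For each $j$, some standardized value $Z_j$ of $G$ satisfies $\Cov(G(\be),Z_j)\ge c$ for all $\be\in B_j$.

Define $F_j$ like $F$, with the integral restricted to $B_j$, and omit pieces with zero mass. Then $0\le F-\max_jF_j\le(\log\ell)/\sqrt n$. Conditionally on the part of $G$ independent of $Z_j$, the function $F_j(v+\sigma G)$ increases in $Z_j$ with slope at least $c/2$. It thus lies within $(A+\log\ell)\varepsilon$ of $t$ with probability $O(\varepsilon)$. A union bound proves (\ref{eq:anti}).

In an exponential family, $G_n$ and $G$ lie in a fixed finite-dimensional space with a bounded Lyapunov ratio. Lemma \ref{lem:split} bounds both exceptional probabilities by $C/\sqrt n$, and (F1) applies to the convex set $\{F\le t\}$. This proves (a). In a smooth model, take $g'=G$ and $\varepsilon=n^{-1/2+\kappa}$ under the coupling of Lemma \ref{lem:coup}. By (\ref{eq:anti}), the decisions based on $\Pi_n$ and $\pg$ differ with probability $O(\varepsilon)$. This proves (b). \qed

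\section{Proof of Theorem 3}\label{app:thm3}

\noindent\emph{Part (a).} By symmetry, $\Pi_n=1/2$ whenever the groups have equal numbers of successes. This event has probability at least $c/\sqrt n$ by the local limit theorem. The error of a continuous distribution function is at least half the size of this jump.

\medskip\noindent\emph{Part (b).} Take $q=1$, $\theta_0=0$ and a standard normal prior. Choose smooth functions $\chi_j:\R\to[0,1]$ with disjoint supports in $(1,2)$, and points $\delta_j$ with $\chi_j(\delta_j)=1$. An observation consists of $y\sim\mathcal N(\theta,1)$ and an independent label $I\in\{0,1,2,\dots\}$, where
\[
\PP_\theta(I=j)=n_j^{-1}\exp\{-a_{n_j}\chi_j(\theta)\},\qquad j\ge1.
\]
Since $a_n=n^{o(1)}$, we can let $n_j$ increase so quickly that $a_{n_j}\ge1$ and
\[
\sum_{j\ge1}n_j^{-1}\left(a_{n_j}\|\chi_j\|_{C^{j+1}}+\log n_j\right)^{j+1}
\]
is as small as we please. Then $\PP_\theta(I=0)$ is infinitely differentiable and bounded away from zero, and the envelopes in (C1) have all moments for every $s$. Also $K''\ge1/2$, so $\R$ is regular. The normal component gives identifiability, positive information and (C3).

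Take $n=n_j$, $\delta=\delta_j$, $H_1=(-\delta,\delta)$ and $\gamma=\Phi(\sqrt n\,\delta)$. Let $Z=\sqrt n\,\bar y$, and let $N$ count the labels equal to $j$. These variables are independent. The probability of label zero changes by $O(1/n)$ between $\theta=0$ and $\theta=\delta$. Hence
\begin{align*}
K(-\delta)&=\delta^2/2,& G_n(-\delta)&=-\delta Z,\\
K(\delta)&=\delta^2/2+\{a_n+O(1)\}/n,& G_n(\delta)&=\delta Z-a_n(N-1)/\sqrt n+R_0,
\end{align*}
where $\E R_0^2=O(n^{-2})$. At $z=z(G_n)$, this gives
\[
-x_L=\sqrt n\,\delta+Z,\qquad x_U=\sqrt n\,\delta-Z+\frac{a_nN}{\delta\sqrt n}+R.
\]
Here $R$ is a constant of order $O(n^{-1/2})$ plus a variable with second moment $O(a_n^2/n^2)$. Thus $|R|\le C/\sqrt n$ except with probability $O(n^{-1/2})$.

The hypothesis is a long interval. Each of its two strips in Lemma \ref{lem:strip} involves only one coordinate, so Lemma \ref{lem:split} applies to each with a bounded Lyapunov ratio. By (\ref{eq:long}),
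\begin{align*}
\PP(\Pi_n\ge\gamma)&=\PP\left(0\le Z\le\frac{a_nN}{\delta\sqrt n}\right)+O(n^{-1/2})\\
&=\frac{\phi(0)\,a_n}{\delta\sqrt n}\,\E\max(N,0)+O(n^{-1/2}).
\end{align*}
For the data, $\E\max(N,0)=1$. The same calculation applies to $\pkl$ and $\pg$, with $N\sim\mathcal N(1,1-1/n)$ independent of $Z$. In that case, $\E\max(N,0)\to\Phi(1)+\phi(1)>1.08$. Since $a_n\to\infty$, the powers differ by at least $ca_n/\sqrt n$ for large $j$.

\medskip\noindent\emph{Part (c).} By symmetry, take $H_1:\theta<\delta_n$. The definition of a Wald map gives
\[
\Phi^{-1}(p_n^{\mathrm W})=\frac{\sqrt n(\delta_n-\theta_0)}{\sigma_0}-\frac{\sqrt n(\bar\theta_n-\theta_0)}{\sigma_0}+O_P(|\delta_n-\theta_0|+n^{-1/2}).
\]
By Theorem \ref{thm1}, the distribution of $\Phi^{-1}(\Pi_n)$ is within $C/\sqrt n$ of $\mathcal N(\sqrt n\,\rho(\delta_n),\Var\xi_{\delta_n})$. Both variables are tight around centers that are $e_n$ apart, so their distance tends to one if $e_n\to\infty$.

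If $\delta_n\to\theta_0$, both centered distribution functions converge uniformly to $\Phi$. The distance between two unit normal distributions with means $e_n$ apart is $2\Phi(e_n/2)-1$. Finally, $\rho'(\theta_0)=1/\sigma_0$ gives $e_n=\sqrt n(\delta_n-\theta_0)^2|\rho''(\theta_0)/2+o(1)|$. \qed

\section{Proof of Corollary 2}\label{app:cor}

Part (a) follows from Theorem \ref{thm1} and the Dvoretzky--Kiefer--Wolfowitz inequality.

For part (b), let $n'<n$. Passing from $n'$ to $n$ moves each finite argument $x_L,x_U$ outwards by at least $\rho_*(\sqrt n-\sqrt{n'})$. By (\ref{eq:xi}), moving the standard normal input of Algorithm \ref{alg1} a distance $h$ moves these arguments by at most $Ch$. The decision region at $n$ therefore contains a neighbourhood of the region at $n'$, and (F4) gives
\begin{equation}\label{eq:iso}
\Phi^{-1}(Q(n))\ge\Phi^{-1}(Q(n'))+c\rho_*(\sqrt n-\sqrt{n'}).
\end{equation}

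Let $h=AL/\rho_*$ for a large constant $A$. Choose $C'$ so that the condition on $\hat n$ implies $\lfloor\hat n-h\rfloor\ge\max(\hat n/2,A^2L^2)$. If $n\ge\hat n+h$, then $\sqrt n-\sqrt{\hat n}\ge h/(2\sqrt n)$. Letting $n'\downarrow\hat n$ in (\ref{eq:iso}) gives
\[
Q(n)\ge\Gamma+cAL/\sqrt n.
\]
If $n=\lfloor\hat n-h\rfloor$, then $\sqrt{\hat n}-\sqrt n\ge h/(3\sqrt n)$. Comparison with sample sizes increasing to $\hat n$ gives $Q(n)\le\Gamma-cAL/\sqrt n$. In both bounds, $c$ does not depend on $A$.

For large $A$, these margins exceed the error in Theorem \ref{thm1}. Hence $\lfloor\hat n-h\rfloor<n^*\le\lceil\hat n+h\rceil$. The result follows because $L/\rho_*$ is bounded away from zero. \qed

\end{document}
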